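# Superpolynomial lifetime of localized solutions in three core coupled waveguides with quasi-periodic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far solitons remain bound in three waveguides coupled by a rapid quasi-periodic cross-phase modulation of wave number $k$. Simulations have indicated that the constant-coupling dynamics is recovered as $k$ grows. We prove that every analytic input, of any power, conserves the averaged energy up to $O(1/k)$ over the distance $\exp(c\log^2k/\log\log k)$, which exceeds every power of $k$. Orbital stability of the vector soliton and explicit binding estimates follow on the same scale. The main step shows that any bounded modulation broadens the spectrum more slowly than any power of the distance. No integrability is assumed, and the modulation need not be small.

## I. Introduction

Modulating the nonlinearity along the direction of propagation is a standard way to control solitons in optical media and Bose–Einstein condensates. A rapid modulation is usually replaced by its mean. This replacement is delicate over long distances, because a modulation of wave number $k$ resonates with radiation of frequency about $\sqrt k$ and can feed energy into it.

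Averaged equations for nonlinearity management were derived in Ref. [1], and for vector solitons in Ref. [2]. Convergence to the averaged flow was proved in Ref. [3] for one nonlinear Schrödinger (NLS) equation and in Ref. [4] for a coupled pair. For solutions that do not disperse, it holds on bounded intervals. Exponentially accurate averaging was obtained in Ref. [5], but it applies only while the analyticity of the solution is under control. The general lower bounds on the radius of analyticity for NLS equations decay algebraically, and they use energy conservation [6]. In Ref. [7], a periodic nonlinearity was shown to make small trapped ground states decay, so permanent stability should not be expected. Energy conservation beyond every power of the driving frequency is known for lattices with bounded local interactions [8], a setting that excludes continuous fields.

Recently, Miranda, Avelar, Cardoso and Bazeia [9] simulated three waveguides with quasi-periodic coupling. They found that a strong modulation breaks up the bound state, and that increasing the wave number restores the behavior seen with constant coupling. Here we prove that binding at large wave number lasts longer than any power of $k$. To our knowledge, no earlier averaging result for a modulated NLS equation or system reaches such distances for general large, non-dispersing inputs.

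Section II sets out the model. Section III contains the results and their proofs, and Section IV discusses their scope.

## II. Theoretical Model

The pulse amplitudes $\psi=(\psi_1,\psi_2,\psi_3)$ obey

$$
i\partial_z\psi_j=-\tfrac12\partial_t^2\psi_j+\sum_l g_{jl}(z)|\psi_l|^2\psi_j ,\qquad t\in\mathbb R, \tag{1}
$$

where the matrix $g$ is real, symmetric, continuous and bounded. The model of Ref. [9] has $g_{jj}=-1$ and $g_{jl}=-\delta(z)$ for $j\ne l$, with

$$
\delta(z)=\delta_0+\frac{A_0}{2}\Big[\sin^2(kz)+\sin^2\big(\tfrac{\sqrt5-1}{2}kz\big)\Big],\qquad \bar\delta=\delta_0+\frac{A_0}2 . \tag{2}
$$

More generally, we call $g$ *quasi-periodic* if $g(z)=\mathbf g(k\alpha z)$, where $\mathbf g$ is real analytic on $\mathbb T^d$ and $|n\cdot\alpha|\ge c_\alpha|n|^{-\tau}$ for all $n\in\mathbb Z^d\setminus\{0\}$, with $c_\alpha>0$. Equation (2) corresponds to $\alpha=(2,\sqrt5-1)$. With $D=-i\partial_t$, the Hamiltonian is

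$$
H(\vartheta,\psi)=\tfrac12\|D\psi\|_2^2+\tfrac12\sum_{j,l}\mathbf g_{jl}(\vartheta)\int|\psi_j|^2|\psi_l|^2dt .
$$

Its mean over $\vartheta$ is the averaged energy $\bar H$.

We consider analytic inputs,

$$
\|e^{\sigma|D|}\psi(0)\|_2\le R,\qquad \sigma>0,\ R\ge1, \tag{3}
$$

which include all sums of sech pulses. Each power $\|\psi_j\|_2^2$ is conserved. The usual Strichartz argument [10] therefore gives a unique global solution, which is $C^1$ in $z$ with values in every $H^s$.

We also use a classical result [11]. For $a>0$, the minimum of $E_a(f)=\frac12\|f'\|_2^2-\frac a2\|f\|_4^4$ at power $\mu$ is $-a^2\mu^3/24$. It is attained at

$$
Q_{a,\mu}(t)=\tfrac12\mu\sqrt a\,\operatorname{sech}(a\mu t/2).
$$

Any sequence whose powers tend to $\mu$ and whose energies tend to this minimum converges to $Q_{a,\mu}$ in $H^1$, up to phases and translations.

## III. Analytical Results

Our main result is the following.

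**Theorem 1.** There is an absolute constant $c>0$ with the following property. For a quasi-periodic modulation and any $\sigma,R$, there are $C$ and $k_0$ such that, for $k\ge k_0$, every solution satisfying (3) obeys

$$
|\bar H(\psi(z))-\bar H(\psi(0))|\le \frac Ck,\qquad \|\psi(z)\|_{H^1}\le C,
$$

for

$$
0\le z\le Z_k:=\exp\Big(\frac{c\log^2k}{\log\log k}\Big).
$$

It rests on a bound that holds for every modulation, whether fast or slow.

**Theorem 2.** There is an absolute constant $c_0>0$ such that, if $|g_{jl}|\le G$, (3) holds and $\Lambda\ge\Lambda_0(G,\sigma,R)$, then

$$
\|e^{|D|/\Lambda}\psi(z)\|_2\le\Lambda\qquad\text{for }0\le z\le\exp\Big(\frac{c_0\log^2\Lambda}{\log\log\Lambda}\Big).
$$

Both proofs work for any number of cores. We first apply Theorem 1 to the two configurations of Ref. [9], and then prove Theorems 2 and 1. In both corollaries the modulation is (2), $k$ is large in terms of all other parameters, and $0\le z\le Z_k$.

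### A. Correlated Solutions

**Corollary 1.**

(i) Let $\bar\delta>0$, $\mu>0$ and $Q=Q_{1+2\bar\delta,\mu}$. For each $\eta>0$ there is $\eta'>0$, independent of $k,\sigma,R$, such that every input satisfying (3) and lying within $\eta'$ of $(Q,Q,Q)$ in $H^1$ obeys

$$
\inf_{y,\varphi_1,\varphi_2,\varphi_3}\ \sum_j\|\psi_j(z)-e^{i\varphi_j}Q(\cdot-y)\|_{H^1}\le\eta .
$$

(ii) Let $\delta_0=1$, $A_0>-3/2$ and $\psi_j(0)=e^{i\varphi_j}Q_{1,1}/\sqrt3$. Then

$$
\max_t|\psi_j(z,t)|^2\ge\frac{3+2A_0}{36(3+A_0)}-\frac Ck .
$$

*Proof.* We have the identity

$$
\bar H=\sum_jE_{1+2\bar\delta}(\psi_j)+\frac{\bar\delta}2\sum_{i<j}\big\||\psi_i|^2-|\psi_j|^2\big\|_2^2 .
$$

For (i), let $\eta'\to0$ and $k\to\infty$. By Theorem 1, each scalar energy tends to its minimum and the last sum tends to zero, uniformly in $z$. Each component thus approaches a translate of $Q$, up to a phase, and the last sum forces the three centers together.

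For (ii), the moduli remain equal and each power is $1/3$. Hence $\bar H\ge-\frac12(3+A_0)\|\psi_1\|_\infty^2$, whereas initially $\bar H=-(3+2A_0)/72$. ∎

### B. Uncorrelated Solutions

Now let $Q=Q_{1,1}$ and $\psi(0)=\mathbf Q_{t_0}$ with $t_0\ge0$, where $\mathbf Q_y=(Q(\cdot+y),Q,Q(\cdot-y))$. Define the overlap

$$
\mathcal O(z)=\sum_{i<j}\int|\psi_i|^2|\psi_j|^2dt .
$$

**Corollary 2.** Let $\bar\delta>0$ and $a=\max\{1,(1+2\bar\delta)/3\}$.

(i) The overlap satisfies $\mathcal O(z)\ge\mathcal O(0)-C/k$.

(ii) The central intensity satisfies

$$
|\psi(z,0)|^2\ge\frac4{3a}\Big(\frac18+\bar\delta\,\mathcal O(0)-\frac{9a^2}{32}\Big)-\frac Ck .
$$

(iii) Let $\eta>0$. If $\bar\delta$ is small in terms of $\eta$ and $t_0$, then, up to three phases, $\psi(z)$ is within $\eta$ in $H^1$ of some $\mathbf Q_y$ with $|y|\le t_0+\eta$.

*Proof.* Theorem 1 gives

$$
0\le\sum_j\big[E_1(\psi_j)+\tfrac1{24}\big]=\bar\delta\,[\mathcal O(z)-\mathcal O(0)]+O(1/k), \tag{4}
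$$

which proves (i).

By uniqueness, $\psi_3(z,t)=\psi_1(z,-t)$ and $\psi_2$ is even. So $f=|\psi|$ is even, has power $3$, and satisfies $\bar H\ge E_a(f)$. Put $W(t)=\int_0^tf^2-\frac34$. Expanding $\int_0^\infty(f'+aWf)^2dt\ge0$ gives

$$
E_a(f)\ge-\tfrac{3a}4f(0)^2-\tfrac{9a^2}{32}.
$$

Since initially $\bar H=-\frac18-\bar\delta\,\mathcal O(0)$, this proves (ii).

For $\bar\delta\le1$, the energy bound and the Gagliardo–Nirenberg inequality bound $\mathcal O$ by an absolute constant. The sum in (4) therefore tends to zero as $k\to\infty$ and then $\bar\delta\to0$. By Ref. [11] and the reflection symmetry, $\psi(z)$ approaches some $\mathbf Q_y$, up to phases. The overlap of $\mathbf Q_y$ is strictly decreasing in $|y|$, so (i) gives (iii). ∎

For the values $\delta_0=0$, $A_0=3$ used in Ref. [9], the bound in (ii) is $\frac32(\mathcal O(0)-\frac14)-C/k$. Since $\mathcal O(0)\to\frac12$ as $t_0\to0$, a close launch leaves a core pinned at $t=0$.

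### C. Influence of the Modulation Amplitude

We now prove Theorem 2. Multiplying $\psi$ by a constant, we may assume $|g_{jl}|\le1$, so the amplitude affects only $\Lambda_0$.

Waves with different velocities cross only once, which bounds their total interaction. This is the principle behind the bilinear estimates of Planchon and Vega [12] and the frequency-envelope argument of Ifrim and Tataru [13]. Solitons, however small, interact with themselves forever. We therefore measure the spectral flux only at frequencies that solitons avoid. We locate these frequencies by touching a graph with a parabola, a device borrowed from the Alexandrov–Bakelman–Pucci method [14].

Fix a large integer $P$ and set

$$
B=1000P,\qquad L=B^P,\qquad\theta=L^{-100}.
$$

We write $x\lesssim y$ if $x\le B^Cy$ with $C$ absolute. For large $P$, every such factor is below $L^{1/10}$. We also write

$$
I(\xi,s)=[\xi-s,\xi+s],\qquad \mathcal L=i\partial_z-\tfrac12D^2,\qquad \mathcal N(a,b,c)_j=\sum_lg_{jl}a_l\bar b_lc_j ,
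$$

and $\mathcal N(v)=\mathcal N(v,v,v)$. Note that $|\mathcal N(a,b,c)|\le|a||b||c|$.

#### Norms and windows

Let $Z$ be a compact interval of distances and $I$ an interval of slopes. Let $\mathcal W_I$ be the convex set of functions $w\ge0$ on $Z\times\mathbb R$ such that, for every Lipschitz path $y(z)$ with slopes in $I$,

$$
\int_Zw(z,s+y(z))\,dz\le1\quad\text{for almost every }s .
$$

Define the norms

$$
\|v\|_{X_I}^2=\sup_{w\in\mathcal W_I}\iint w|v|^2,\qquad
\|F\|_{Y_I}=\inf\{\|f\|_{L^2_{z,t}}:|F|\le w^{1/2}f,\ w\in\mathcal W_I\}.
$$

Both decrease when $Z$ shrinks. Enlarging $I$ decreases the first and increases the second. Moreover,

$$
\sup_z\|v(z)\|_2\le\|v\|_{X_I},\qquad \iint|F||v|\le\|F\|_{Y_I}\|v\|_{X_I}.
$$

By translation invariance, a multiplier $a(D)$ with kernel $\check a$ has norm at most $\|\check a\|_1$ on both spaces. We use $\|\check a\|_1\le C\|a\|_{H^1}$ and $\|t\check a\|_1\le C\|a\|_{H^2}$.

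Suppose $\operatorname{dist}(I,I')\ge\ell$. If $y$ has slopes in $I$ and $\zeta$ is a probability density, then $\ell\,\zeta(t-y(z))\in\mathcal W_{I'}$. Testing $\|v\|_{X_{I'}}$ with these weights shows that $\ell|v|^2/\|v\|_{X_{I'}}^2\in\mathcal W_I$. Consequently, whatever the length of $Z$,

$$
\big\||u||v|\big\|_{L^2_{z,t}}\le\frac{\|u\|_{X_I}\|v\|_{X_{I'}}}{\sqrt\ell},\qquad
\big\||v|f\big\|_{Y_I}\le\frac{\|v\|_{X_{I'}}\|f\|_{L^2_{z,t}}}{\sqrt\ell}. \tag{5}
$$

Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)=1$. Fix also $\chi_0\in C_c^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. The *$h$-pieces* of $v$ are the functions $\chi(D/h-j)v$, $j\in\mathbb Z$. Put

$$
[v]_{h,\xi}=\Big\|\chi\Big(\frac{D-\xi}h\Big)v\Big\|_{X_{I(\xi,B^2h)}},\qquad [v]_h=\sup_\xi\,[v]_{h,\xi},\qquad v_{\xi,\lambda}=\chi_0\Big(\frac{D-\xi}{10\lambda}\Big)v .
$$

We call $v\in C^1(Z;L^2)$ a *window* of center $\xi$, scale $\lambda$ and density $\epsilon\le\theta$ if:

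1. its spectrum lies in $I(\xi,20\lambda)$;
2. $[v]^2_{\lambda/B^4}\le\epsilon\lambda$;
3. $\mathcal Lv=\mathcal N(v)+F$ at frequencies inside $I(\xi,\lambda)$, where $F\in C(Z;L^2)$ and $\|F\|^2_{Y_{I(\xi,\lambda)}}\le\theta\epsilon\lambda$.

A *clock* for this window is a Lipschitz function $\Phi:Z\times\mathbb R\to[0,1]$ that is nonincreasing along lines with slopes in $I(\xi,B\lambda)$. For a real multiplier $m$, the *flux* is

$$
\Gamma_Z(m,\Phi;v)=2\operatorname{Im}\iint\Phi\,\mathcal N(v)\cdot\overline{m(D)v}.
$$

We omit $Z$ and $v$ when they are clear.

A Galilean boost followed by $v\mapsto\lambda^{-1}v(\lambda^{-2}z,\lambda^{-1}t)$ gives a *unit window* ($\xi=0$, $\lambda=1$) of the same density, with a rescaled $g$. It multiplies $|Z|$ by $\lambda^2$ and divides the squared $L^2_t$, $X$ and $Y$ norms by $\lambda$.

For a unit window, summing the pieces gives

$$
\|v\|_\infty^2+\|v\|^2_{X_{[-21,21]}}\lesssim\epsilon,\qquad |\Phi_z|+|\Phi_t|\in4\mathcal W_{[-21,21]}. \tag{6}
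$$

The statement about the clock follows from $-\Phi_z\ge B|\Phi_t|$ and $0\le\Phi\le1$. Likewise, $\|b(D)v\|_{X_{[-1,1]}}\lesssim\|b\|_{H^1}\sqrt\epsilon$ if $b$ is supported in $[-0.9,0.9]$.

#### Three estimates independent of the distance

Define

$$
\Delta(q,q';\Phi)=\operatorname{Re}\Big[\int\Phi\,q\cdot\bar q'\,dt\Big]_{\partial Z}-\operatorname{Re}\iint\Big\{\Phi_z\,q\cdot\bar q'+\tfrac12\Phi_t\big(Dq\cdot\bar q'+q\cdot\overline{Dq'}\big)\Big\}.
$$

Integration by parts gives

$$
\Delta(q,q';\Phi)=\operatorname{Im}\iint\Phi\,(\mathcal Lq\cdot\bar q'+\mathcal Lq'\cdot\bar q). \tag{7}
$$

**Lemma 1.** Let $v$ be a unit window with clock $\Phi$. Let $a,b$ be real and supported in $[-0.9,0.9]$, with $\|a\|_{H^2}\|b\|_{H^2}\le L^{20}$. Then

$$
|\Delta(a(D)v,b(D)v;\Phi)-\Gamma(ab,\Phi)|\le L^{-29}\epsilon .
$$

*Proof.* In (7), the force contributes $\lesssim L^{20}\theta^{1/2}\epsilon$. The nonlinearity contributes $\Gamma(ab,\Phi)$ and two commutator terms. We have

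$$
|[a(D),\Phi]f(t)|\le\int|y\,\check a(y)|\int_0^1|\Phi_t(t-sy)|\,ds\,|f(t-y)|\,dy .
$$

By (6), the commutator terms are therefore $\lesssim L^{20}\epsilon^2$. ∎

**Lemma 2.** Let $q\in C^1(Z;L^2)$ have spectrum in $[-1,1]$. Suppose $|\Delta(q,q;\Phi)|\le\eta$ on all subintervals of $Z$, for all clocks of center $0$ and scale $1$. Then, for every $z_*\in Z$,

$$
\|f(D)q\|^2_{X_{[-B,B]}}\le C\|f\|^2_{W^{2,1}}\big(\|q(z_*)\|_2^2+\eta\big).
$$

*Proof.* It suffices to test bounded $w\in\mathcal W_{[-B,B]}$. Let $\omega(t)=1/(\pi(1+t^2))$, and let

$$
\Phi^0(z,t)=\sup\int_z^{\max Z}(\omega*w)(s,y(s))\,ds,
$$

where the supremum is over paths with $y(z)=t$ and $|y'|\le B$. This function is Lipschitz with values in $[0,1]$. Prefixing a straight segment to a path shows that $-\Phi^0_z\ge B|\Phi^0_t|+\omega*w$.

Hence $\Phi=\omega*\Phi^0$ is a clock. Since $\omega*\omega\ge\omega/2$, the function $\Omega=-\Phi_z$ satisfies

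$$
\Omega\ge B|\Phi_t|+\tfrac12\,\omega*w,\qquad \Omega(z,t+y)\le2(1+y^2)\,\Omega(z,t).
$$

Now $Dq$ is the convolution of $q$ with a fixed Schwartz function, so $\int\Omega|Dq|^2\le C\int\Omega|q|^2$. For large $B$, the definition of $\Delta$ then gives

$$
\tfrac12\iint\Omega|q|^2\le\|q(\min Z)\|_2^2+\eta\le\|q(z_*)\|_2^2+2\eta,
$$

where the last step uses the clock $1$. Finally, $|f(D)q|^2\le C\|f\|^2_{W^{2,1}}\,\omega*|q|^2$. ∎

**Lemma 3.**

(i) Let $h\le\lambda/B^3$. At frequencies inside $I(\xi,\lambda)$, the difference $\mathcal N(u)-\mathcal N(u_{\xi,\lambda})$ equals a function $F'$ with

$$
\|F'\|_{Y_{I(\xi,\lambda)}}\le\frac C\lambda\sum_{|h(j_1-j_2+j_3)-\xi|\le2\lambda}\ \prod_{i=1}^3[u]_{h,hj_i}.
$$

(ii) Let $v$ be a unit window with clock $\Phi$, and let $|\xi|\le1$. Suppose $m(\xi)=0$, $|m'|\le1$, and $m$ is affine on each side of $I(\xi,1/B)$. Then

$$
|\Gamma(m,\Phi;v)-\Gamma(m,\Phi;v_{\xi,1/B})|\lesssim\epsilon^2 .
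$$

*Proof.* (i) Expand in $h$-pieces and put $x_i=(hj_i-\xi)/\lambda$. Only triples with $|x_1-x_2+x_3|\le2$ contribute, and those with all $|x_i|\le9$ cancel. In every other triple, $|x_1|$ or $|x_3|$ is at least $3.5$, and the remaining two indices are at least $1.5$ apart. Apply the first bound in (5) to the remaining pair, and the second bound to the distant piece.

(ii) Let $h=B^{-4}$ and $\Phi^\flat=\chi_0(D/h)\Phi$. The difference $\Phi-\Phi^\flat$ is bounded by $C/h$ times an average of translates of $|\Phi_t|$. By (6), it contributes $\lesssim\epsilon^2$.

Expand both fluxes, now with $\Phi^\flat$, in $h$-pieces. Only quadruples with $|j_1-j_2+j_3-j_4|\le6$ contribute. If the diameter of such a quadruple exceeds $7B^2$, it splits into two pairs whose indices each differ by more than $3B^2$. By (5), these quadruples total $\lesssim\epsilon^2$.

Consider the quadruples of diameter at most $7B^2$. Those with some $hj_i\in I(\xi,5/B)$ cancel between the two fluxes. The others form two permutation-invariant sets $\mathcal S$, one on each side of $\xi$, where $m$ is affine. The form $T(a,b,c,d)=\mathcal N(a,b,c)\cdot\bar d$ satisfies

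$$
T(a,b,c,d)=T(c,d,a,b)=\overline{T(b,a,d,c)}.
$$

It follows that

$$
\operatorname{Im}\sum_{\mathcal S}T(a,b,c,d)=0,\qquad \operatorname{Im}\sum_{\mathcal S}T(a,b,c,Dd)=\tfrac14\partial_t\sum_{\mathcal S}T(a,b,c,d). \tag{8}
$$

These are the local conservation laws of power and momentum. Moving $\partial_t$ onto $\Phi^\flat$ and using (6) gives $\lesssim\epsilon^2$. ∎

Identity (8) also shows that $|\Gamma(m,\Phi)|\lesssim\epsilon^2$ for affine $m$ with bounded coefficients.

#### Induction on the distance

A *corner of width $r$ at $\xi$* is a real function $m\in C^{1,1}$ with

$$
|m''|\le r^{-1}\mathbf 1_{I(\xi,r/2)},\qquad |m(\xi)|+|m'(\xi)|\le1 .
$$

**Proposition.** There are absolute constants $C_0,C_1$ such that the following holds for large $P$ and $0\le p\le P$. Put

$$
K=B^{C_1},\qquad \epsilon_p=\theta B^{-C_0p},\qquad \rho_p=\tfrac34-\tfrac{21p}B\ge0.7 .
$$

If $v$ is a unit window of density $\epsilon\le\epsilon_p$ and $|Z|\le L^p$, then:

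(a) $[v_{\xi,1/B}]^2_{B^{-5}}\le K\|v(z_*)\|_2^2+L^{-1/2}\epsilon$ for all $|\xi|\le\rho_p$ and $z_*\in Z$;

(b) $|\Gamma(m,\Phi)|\le K\epsilon$ for every clock and every corner of width $1$ at $0$.

The next two lemmas assume the Proposition at level $p$. Their implicit constants may depend on $C_1$, but not on $C_0$ or $p$.

Let $\nu_z=|\hat v(z,\xi)|^2d\xi$, with the unitary Fourier transform. Call $\xi$ *$(\kappa,r)$-light at $z$* if $\nu_z(I(\xi,s))\le\kappa s$ for all $s\ge r$.

**Lemma 4.** Let $v$ be a unit window of density $\epsilon$, with $|Z|\le L^p$. Let $r\in[L^{-6},1/B]$ be a power of $1/B$. Let $\kappa\ge\epsilon$ and suppose $\epsilon':=42BK\kappa\le\epsilon_p$. Then $Z$ splits into $8/r$ cells with the following property.

Let $Z'$ be a subinterval of a cell, and let $|\xi|\le\rho_p$ be $(\kappa,r)$-light at some $z_*\in Z'$. Then $v_{\xi,r}$ is a window on $Z'$ of center $\xi$, scale $r$ and density $\epsilon'$. Moreover,

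$$
|\Gamma_{Z'}(m,\Phi;v)|\lesssim\kappa r^2
$$

for every clock of $v$ and every corner of width $r$ at $\xi$.

*Proof.* Write $|F|\le w^{1/2}f$ with $\|f\|_2^2\le2\theta\epsilon$, and divide $\iint f^2$ equally among the cells. On each cell, $\|F\|_Y^2\le\theta\epsilon r/4$.

We show successively that $v,\ v_{\xi,1/B},\ v_{\xi,1/B^2},\dots,v_{\xi,r}$ are windows of density $\epsilon'$. By lightness, the member of scale $\lambda$ has power at most $21\kappa\lambda$ at $z_*$. Rescaling (a) gives

$$
[v_{\xi,\lambda/B}]^2_{\lambda/B^5}\le21K\kappa\lambda+L^{-1/2}\epsilon'\lambda\le\epsilon'\lambda/B .
$$

By Lemma 3(i), this step adds a force of norm $\lesssim\epsilon'^{3/2}\lambda^{1/2}$. The added norms sum to less than $\frac12(\theta\epsilon'r)^{1/2}$. The total force thus has squared norm at most $\theta\epsilon'r$, as required.

For the flux, first subtract the tangent line of $m$ at $\xi$, at a cost $\lesssim\epsilon^2$. Then apply Lemma 3(ii) at each scale, at a cost $\lesssim\epsilon'^2\lambda^2$. At scale $r$, part (b) bounds the remaining flux by $K\epsilon'r^2$. Since $\epsilon'\le r^2$, the claim follows. ∎

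The key step is that some frequencies stay light over a much longer distance.

**Lemma 5.** Let $Z$ be a union of $n\le8B^4L$ consecutive intervals of length at most $L^p$. Suppose $v$ is a unit window of density $\epsilon\le B^{-C_2}\epsilon_p$ on each, where $C_2$ is large in terms of $C_1$. Then within $10^{-3}$ of any $\xi_c\in[-\frac12,\frac12]$ there is a point $\xi_0$ such that

$$
|\Gamma_{Z'}(m,\Phi)|\lesssim\epsilon/L
$$

for all subintervals $Z'\subset Z$, all clocks and all corners of width $L^{-2}$ at $\xi_0$.

*Proof.* Set

$$
z_0=\min Z,\qquad r=L^{-6},\qquad M=2\epsilon+\sup_z\|v(z)\|_2^2\lesssim\epsilon,\qquad \beta=1000M .
$$

Fix a smooth even probability density $\zeta$ supported in $[-\frac12,\frac12]$. Define $m_r$ by $m_r''=r^{-1}\zeta(\cdot/r)$ and $m_r(0)=m_r'(0)=0$. It is a bounded multiple of a corner. Put $\tilde\nu_z=m_r''*\nu_z$.

For $|\xi|\le0.8$ define

$$
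U_z(\xi)=U(\xi)+\Gamma_{[z_0,z]}(m_r(\cdot-\xi),1),\qquad U''=\tilde\nu_{z_0},\quad U'(0)=0 .
$$

Apply Lemma 1 on each of the $n$ intervals, with $a=m_r''(\cdot-\xi)$ and a fixed $b$ equal to $1$ on $[-0.85,0.85]$. This gives $|U_z''-\tilde\nu_z|\le\epsilon$. Extend $U_z$ linearly to a $C^1$ function on $\mathbb R$. The total variation of $U_z'$ is at most $M$.

Let $\xi_0$ maximize $U_{z_0}(\xi)-\beta(\xi-\xi_c)^2$. Then $|\xi_0-\xi_c|\le M/(2\beta)<10^{-3}$. Subtract the tangent line of $U_{z_0}$ at $\xi_0$ from every $U_z$. The quantities

$$
V_l(z)=\max_\xi\,\big[U_z(\xi)-l\beta(\xi-\xi_0)^2\big],\qquad l=1,2,
$$

then vanish at $z_0$. We work on the largest interval $[z_0,z_1]$ on which $|U_z'(\xi_0)|\le2M$. There $|U_z'|\le3M$, so all maximizers lie within $1/500$ of $\xi_0$.

*Maximizers are light.* At a maximizer $\xi$,

$$
U_z(\xi+s)+U_z(\xi-s)-2U_z(\xi)\le4\beta s^2 .
$$

For $2r\le s\le\frac14$ this implies

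$$
\frac s2\,\nu_z\big(I(\xi,s/4)\big)\le\int(s-|y|)_+\,\tilde\nu_z(\xi+y)\,dy\le5\beta s^2 .
$$

Together with $\nu_z(\mathbb R)\le M$, this shows that $\xi$ is $(40\beta,r)$-light at $z$.

*The maxima are almost conserved.* Let $[z',z'']$ lie in a cell of Lemma 4. The increment of $V_l$ is at most the increment of $U_z$ at a maximizer for $z''$, and at least its increment at a maximizer for $z'$. Both are $\lesssim\epsilon r^2$ in absolute value, by Lemma 4. Summing over the $8n/r$ cells gives $|V_l|\lesssim\epsilon L^{-5}$.

*The maximizer barely moves.* If $\xi_z$ attains $V_2(z)$, then

$$
\beta(\xi_z-\xi_0)^2\le V_1(z)-V_2(z)\lesssim\epsilon L^{-5}.
$$

Hence $|\xi_z-\xi_0|\le L^{-2}$. It follows that

$$
|U_z'(\xi_0)|\le|U'_z(\xi_z)|+M\le4\beta L^{-2}+M<2M,
$$

so by continuity $z_1=\max Z$.

Thus the fixed point $\xi_0$ is $(80\beta,L^{-2})$-light at every $z\in Z$. Apply Lemma 4 once more, with width $L^{-2}$. There are $8nL^2$ cells, and each contributes $\lesssim\epsilon L^{-4}$. ∎

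*Proof of the Proposition.* Let $p=0$. Since $|Z|\le1$, we have $|\Gamma|\lesssim\epsilon^2$, which gives (b). For $|\xi|\le0.8$, put $q=\chi_0(2B^4(D-\xi))v$. By (7), $|\Delta(q,q;\Phi)|\lesssim\epsilon^2+\theta^{1/2}\epsilon$ whenever $0\le\Phi\le1$. Use Lemma 2 at center $\xi$ and scale $B^{-4}$, with $f=\chi(B\,\cdot)$. It yields

$$
[v]^2_{B^{-5},\xi}\le CB^2\|v(z_*)\|_2^2+B^C\epsilon/L . \tag{9}
$$

This implies (a), since the cutoff $\chi_0$ costs only an absolute factor.

Now assume level $p$. Let $|Z|\le L^{p+1}$ and $\epsilon\le\epsilon_{p+1}$, and divide $Z$ into $L$ equal intervals.

*Part (b).* Lemma 5 supplies points $\xi_\pm$ near $\pm\frac14$. Choose $\tilde m$ to be an affine function plus a combination of the two functions $m_{L^{-2}}(\cdot-\xi_\pm)$. Matching the zeroth and first moments of $m''$ makes $\tilde m=m$ outside $[-\frac12,\frac12]$, with bounded coefficients. Then $|\Gamma(\tilde m,\Phi)|\lesssim\epsilon/L$.

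The difference $a=m-\tilde m$ satisfies $\|a\|_{H^1}\le C$ and $\|a\|_{H^2}\le CL$. Apply Lemma 1 on the whole of $Z$, with the fixed cutoff $b$ used above. Every term in the definition of $\Delta$ is bounded by (6), so $|\Gamma(a,\Phi)|\le B^{C'}\epsilon$ with $C'$ independent of $C_1$.

*Part (a).* Let $|\xi|\le\rho_p$. Every point is $(\kappa,B^{-4})$-light for some $\kappa\lesssim\epsilon$. By Lemma 4, $v_{\xi,B^{-4}}$ is a window of density $\lesssim\epsilon$ on each of $8B^4L$ intervals. Boost and rescale it to a function $\tilde v$ that is a unit window on each of them.

Lemma 5, applied to $\tilde v$, supplies points near $-\frac12$, $\frac14$ and $\frac12$. Take the tent function of height $1$ with these three vertices. Modify its square root on the intervals of length $L^{-2}$ centered at the vertices, cutting it off at the two ends and smoothing it at the top. This gives a smooth bounded $\phi$ with $\|\phi\|_{H^2}\le CL^4$, such that $\phi^2$ is a bounded combination of three corners at those points.

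By Lemmas 1 and 5, $q=\phi(D)\tilde v$ satisfies the hypothesis of Lemma 2 with $\eta\lesssim\epsilon/L$. Take $f=\chi(B\,\cdot)/\phi$, for which $\|f\|_{W^{2,1}}\le CB$. Undoing the scaling gives (9) for $|\xi|\le\rho_p$. These centers cover all nonzero pieces of $v_{\xi',1/B}$ when $|\xi'|\le\rho_{p+1}$, so (a) follows.

In both parts, the constants that depend on $C_1$ come with a negative power of $L$. We may therefore fix $C_1$ first. We then fix $C_0$ so that all densities used above are admissible, and finally take $P$ large. ∎

#### Proof of Theorem 2

Put $\lambda=B^{(C_0+101)P}$, so that $\lambda\epsilon_P=L$, and put $h=\lambda/B^4$. Take $P$ large in terms of $\sigma$ and $R$. For $0<\varsigma<1$, define the envelope

$$
\mathcal E(\xi)=\frac{\max(e^{-|\xi|/\lambda},\varsigma)}{1+\xi^2/\lambda^2}.
$$

Let $Z=[0,z]$ with $z\le L^P/\lambda^2$. We claim that, for a suitable $A=B^CR$,

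$$
[\psi]_{h,\xi}\le A\,\mathcal E(\xi)\ \text{ for all }\xi\quad\Longrightarrow\quad[\psi]_{h,\xi}\le\tfrac14A\,\mathcal E(\xi)\ \text{ for all }\xi. \tag{10}
$$

The hypothesis gives $[\psi_{\xi,\lambda}]_h^2\le\epsilon\lambda$, where $\epsilon=CA^2\mathcal E(\xi)^2/\lambda\le\epsilon_P$. Since $\mathcal E*\mathcal E\le C\lambda\mathcal E$, Lemma 3(i) gives a force of norm $\lesssim A^3\mathcal E(\xi)/\lambda$. Its square is below $\theta\epsilon\lambda$, so $\psi_{\xi,\lambda}$ is a window of density $\epsilon$. By (3), $\|\psi_{\xi,\lambda}(0)\|_2\le CR\,\mathcal E(\xi)$.

Apply part (a) with $p=P$ and $z_*=0$, and sum the $O(B)$ pieces of size $h/B$ that meet $I(\xi,h)$. This gives

$$
[\psi]_{h,\xi}\lesssim(R+L^{-1/4}A)\,\mathcal E(\xi),
$$

which proves (10).

To start and continue the bootstrap, let $q=\chi((D-\xi)/h)\psi$. Integrating along lines of slope $\xi$ bounds its $X$ norm on $[z,z+s]$ by

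$$
\|q(z)\|_2+\int_z^{z+s}\|(\partial_z+\xi\partial_t)q\|_2\le\|q(z)\|_2+C_{\psi,\varsigma}\,s\,\mathcal E(\xi).
$$

The constant is uniform on $[0,L^P/\lambda^2]$, because $\psi$ is smooth and $\varsigma>0$. Hence the conclusion of (10) on $[0,z]$ implies its hypothesis on $[0,z+s]$, for a fixed small $s$. By (3), the hypothesis also holds on $[0,s]$. The conclusion therefore holds up to $L^P/\lambda^2$.

Let $\varsigma\to0$ and sum the $h$-pieces. We obtain

$$
\|e^{|D|/\lambda}\psi(z)\|_2\le B^CR\le\lambda\qquad\text{for }z\le L^P/\lambda^2 .
$$

Given $\Lambda$, choose the largest $P$ with $\lambda\le\Lambda$. Then $P\le\log\Lambda\le CP\log P$, and

$$
\log(L^P/\lambda^2)\ge\tfrac12P^2\log P\ge\frac{c_0\log^2\Lambda}{\log\log\Lambda}.\qquad∎
$$

### D. Influence of the Wave Vector

We now prove Theorem 1. We use the normal form of Neishtadt and Simó [15], with a frequency cutoff as in Ref. [5]. Theorem 2 keeps the cutoff accurate over the entire distance.

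Put $\Lambda=k^{1/100}$ and $c=10^{-4}c_0$, so that Theorem 2 applies up to $Z_k$. Let $\Pi$ project onto $|\xi|\le\Lambda^2$, and let $u=\Pi\psi$. For large $k$,

$$
\|\psi-u\|_{H^1}+|\bar H(\psi)-\bar H(u)|+\|\mathcal N(\psi)-\mathcal N(u)\|_2\le e^{-\Lambda/2}. \tag{11}
$$

Up to a force of this size, $u$ follows the Hamiltonian flow of $H(k\alpha z,\cdot)$ on the real Hilbert space $\Pi L^2$. It stays in the ball $\|u\|_2\le R$.

For a fixed $s_0>0$, $H$ extends holomorphically to the complex domain $\|u\|<R+s_0$, $|\operatorname{Im}\vartheta|<s_0$. There it is bounded by $CN$, where $N=\Lambda^4=k^{1/25}$. Put $\varepsilon=k^{-9/10}$ and $J=\lceil\log k\rceil$. We make $J$ changes of variables, each reducing the width of the domain by $s_0/(2J)$.

Suppose the Hamiltonian is $H_j=\bar H_j(u)+f_j(\vartheta,u)$, with $|\bar H_j|\le CN$ and $|f_j|\le CN\varepsilon^j$. We start from $H_0=H$ and $\bar H_0=\bar H$. Write $\langle\cdot\rangle$ for the mean over $\vartheta$, and let $S_j$ be the zero-mean solution of

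$$
k\,\alpha\cdot\partial_\vartheta S_j=\tilde f_j:=f_j-\langle f_j\rangle .
$$

The Diophantine condition and Cauchy's estimates bound its Hamiltonian vector field, on a smaller domain, by

$$
CJ^CN\varepsilon^j/k\le k^{-0.95}\varepsilon^j .
$$

Let $\Psi_j^s$ be its flow. The change of variables $\Psi_j^1$ produces the Hamiltonian $H_j\circ\Psi_j^1-\int_0^1\tilde f_j\circ\Psi_j^s\,ds$. This equals $\bar H_{j+1}+f_{j+1}$, where

$$
\bar H_{j+1}=\bar H_j+\langle f_j\rangle,\qquad f_{j+1}=H_j\circ\Psi_j^1-H_j-\int_0^1(\tilde f_j\circ\Psi_j^s-\tilde f_j)\,ds .
$$

Cauchy's estimate gives $|f_{j+1}|\le CJNk^{-0.95}\varepsilon^j\le N\varepsilon^{j+1}$, which closes the iteration.

Let $\Psi$ be the composite transformation and set $\mathcal I=\bar H_J\circ\Psi^{-1}$. The map $\Psi^{-1}$ is within $2\varepsilon$ of the identity on a fixed complex neighborhood of the ball, so its derivative is bounded on the ball. Along the solution,

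$$
\Big|\frac{d\mathcal I}{dz}\Big|\le CN\big(N\varepsilon^J+e^{-\Lambda/2}\big)\le e^{-\frac12\log^2k}.
$$

Thus $\mathcal I$ changes by at most $1/k$ on $[0,Z_k]$.

Since $|\mathcal I-\bar H|\le CN\varepsilon\le1$, the energy $\bar H(u)$ stays bounded. The Gagliardo–Nirenberg inequality gives $\bar H(u)\ge\frac14\|Du\|_2^2-C$, and hence $\|u\|_{H^1}\le C$.

Expanding the first step gives the sharper relation

$$
\mathcal I-\bar H=\big\langle\{H-\tfrac12f_0,S_0\}\big\rangle-\{\bar H,S_0\}+O(N\varepsilon^2),
$$

where $\{\cdot,S_0\}$ denotes the derivative along the flow of $S_0$. The function $S_0$ is a quartic integral of the same form as the one in $H$, with coefficients $O(1/k)$. Each bracket is therefore at most $Ck^{-1}(\|u\|_{H^1}^4+\|u\|_{H^1}^6)$. Since $N\varepsilon^2\le1/k$, we obtain $|\mathcal I-\bar H|\le C/k$. Together with (11), this proves Theorem 1. ∎

## IV. Conclusion

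Under a rapid quasi-periodic modulation of any fixed amplitude, every analytic input conserves the averaged energy to within $O(1/k)$ over a distance longer than any power of $k$. For attractive mean coupling, the vector soliton is orbitally stable over that distance, and separated solitons keep their initial overlap. This turns the recovery of bound states observed in Ref. [9] into quantitative statements about the full modulated system.

The results are asymptotic in $k$, so they do not locate the numerical threshold $k\approx2$. For strong coupling and widely separated inputs, Corollary 2 excludes complete separation of the three fields, but it does not exclude splitting into composite fragments. We also do not claim that $Z_k$ is optimal. Whether the lifetime is exponential in a power of $k$, and whether analyticity can be relaxed to finite energy, remain open.
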